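\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Lo}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{The Optimal Rate of Homogenization\\ for Composite Ferromagnetic Materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ferromagnet with a fine periodic structure is usually replaced in computations by an effective homogeneous one. \textsc{Alouges} and \textsc{Di Fratta} justified this by a $\Gamma$-convergence theorem, which does not estimate the error.

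We prove a sharp quantitative form of their theorem. In particular, the ground state energies of the composite and of the homogenized material differ by at most a constant times the period. The body is only Lipschitz, the material parameters are only bounded and measurable, and no regularity, uniqueness or nondegeneracy of minimizers is assumed. Examples show that the rate is optimal even for smooth data.
\end{abstract}

\section{Introduction}

Mixing magnetic phases on a small scale produces materials with properties that none of the phases has alone. Homogenization theory computes these properties by letting the period $\eps$ of the mixture tend to zero. A real sample has a positive period, so one also needs to know how far it is from the limit model.

In three dimensions this question has a specific difficulty. Since the magnetization has fixed length, the problem is not convex and minimizers may have point singularities, the \emph{Bloch points}. The usual two-scale expansion is not valid near them. The objective of this paper is to obtain the optimal error estimate in spite of this.

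\subsection{The Gibbs-Landau energy of a composite and its limit}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $\|\cdot\|$ be the norm of $L^2(\Omega)$. Set $Q=(-\frac12,\frac12)^3$. For a $Q$-periodic function $b$ we write $\av b$ for its mean and $b_\eps=b(\cdot/\eps)$. The hypotheses on the material are those of \cite{AD}.
\begin{description}
\item[{$[H_1]$}] The \emph{exchange parameter} $a$ is measurable, $Q$-periodic, and lies between two positive constants.
\item[{$[H_2]$}] The \emph{anisotropy density} $\varphi_{\rm an}(y,z)\ge0$ is bounded, measurable and $Q$-periodic in $y$, and Lipschitz in $z\in\Sp$ uniformly in $y$.
\item[{$[H_3]$}] The \emph{saturation magnetization} $M_s$ is bounded, measurable and $Q$-periodic. We write $M_\eps=M_s(\cdot/\eps)$.
\end{description}
The applied field $h_a$ belongs to $H^1(\Omega,\R^3)$; for instance, it may be constant.

Let $P$ be the orthogonal projection of $L^2(\R^3,\R^3)$ onto gradients. The demagnetizing field of $m$ is $-P(m1_\Omega)$. For $m\in H^1(\Omega,\Sp)$ the \textsc{Gibbs-Landau} energy is $\G_\eps=\E_\eps+\Lo_\eps$, where
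\begin{gather*}
\E_\eps(m)=\int_\Omega a_\eps|\nabla m|^2,\qquad
\W_\eps(m)=\int_{\R^3}|P(M_\eps m1_\Omega)|^2,\\
\Lo_\eps(m)=\int_\Omega\varphi_{\rm an}(x/\eps,m)+\frac{\mu_0}2\W_\eps(m)-\mu_0\int_\Omega h_a\cdot M_\eps m .
\end{gather*}
Let $A$ be the homogenized matrix of $a$, and let $\Lambda$ be a periodic solution of $\Delta\Lambda=M_s-\av{M_s}$. The homogenized energy is $\G_0=\E_0+\Lo_0$, where
\begin{gather*}
\E_0(m)=\int_\Omega A\nabla m:\nabla m,\qquad
\W_0(m)=\av{M_s}^2\int_{\R^3}|P(m1_\Omega)|^2+\int_\Omega\av{|\nabla^2\Lambda\,m(x)|^2}\,dx,\\
\Lo_0(m)=\int_\Omega\av{\varphi_{\rm an}(\cdot,m(x))}\,dx+\frac{\mu_0}2\W_0(m)-\mu_0\av{M_s}\int_\Omega h_a\cdot m .
\end{gather*}
This is the functional $\G_{\hom}$ of \cite{AD}, whose magnetostatic corrector is $-m(x)\cdot\nabla\Lambda(y)$.

\subsection{Earlier work}

Building on \textsc{Babadjian} and \textsc{Millot} \cite{BM}, \textsc{Alouges} and \textsc{Di Fratta} \cite{AD} proved that $\G_\eps$ $\Gamma$-converges to $\G_0$ for the $L^2$ metric. Their analysis has been extended to chiral materials \cite{DD}, random media \cite{ABMN,DDI} and nonlocal exchange \cite{GHS}. These results are qualitative.

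Rates are known for the dynamics of regular solutions. \textsc{Leitenmaier} and \textsc{Runborg} \cite{LR} treat the exchange term with a smooth coefficient. \textsc{Chen}, \textsc{Liu} and \textsc{Sun} \cite{CLS} treat the full model for short times and smooth data, and obtain the rate $\eps^{5/6}$ in $L^2$ in dimension three. Bloch points are excluded in both papers.

For harmonic maps in a periodic medium, \textsc{Lin} and \textsc{Yan} \cite{LY} proved uniform small energy estimates by the compactness method of \textsc{Avellaneda} and \textsc{Lin} \cite{AvL}. For linear equations, estimates of order $\eps$ are classical \cite{BS,Shen,ZP}. We know of no earlier rate for the variational problem considered here.

\subsection{Statement of the main result}

\begin{theorem}\label{main}
Assume $[H_1]$--$[H_3]$. There is a constant $C$, depending only on $\Omega$, $h_a$ and the material parameters, with the following property. For all $\eps\in(0,1]$, $s\ge0$ and $m\in H^1(\Omega,\Sp)$ there are $m^\sharp,m^\flat\in H^1(\Omega,\Sp)$ such that
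\begin{align*}
\G_\eps(m^\sharp)+s\|m^\sharp-m\|&\le\G_0(m)+C\eps(1+\|\nabla m\|)(1+s+\|\nabla m\|),\\
\G_0(m^\flat)+s\|m^\flat-m\|&\le\G_\eps(m)+C\eps(1+\|\nabla m\|)(1+s+\|\nabla m\|).
\end{align*}
In particular,
\begin{equation}\label{rate}
|\min\G_\eps-\min\G_0|\le C\eps .
\end{equation}
\end{theorem}

The two inequalities are quantitative forms of the recovery condition and of the lower bound. Indeed, for $s=\eps^{-1/2}$ both the distances to $m$ and the energy errors are at most $C\sqrt\eps\,(1+\|\nabla m\|^2)$. Since $\G_0$ is lower semicontinuous, this implies the $\Gamma$-convergence proved in \cite{AD}.

\begin{corollary}\label{cor}
There are constants $C,\eta>0$ such that, for all $\eps\in(0,1]$:
\begin{enumerate}
\item[(i)] If $\mathcal F$ is any functional which is $s$-Lipschitz for the $L^2$ metric, then
\[|\min(\G_\eps+\mathcal F)-\min(\G_0+\mathcal F)|\le C\eps(1+s)^{3/2}.\]
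\item[(ii)] Every minimizer of $\G_\eps$ is within $L^2$ distance $C\eps$ of a map $v\in H^1(\Omega,\Sp)$ with $\G_0(v)\le\min\G_0+C\eps$. The same holds with $\G_\eps$ and $\G_0$ exchanged.
\item[(iii)] Let $u$ minimize $\G_\eps$ and let $r\ge C\eps$. The exchange energy of $u$ within distance $r$ of $\partial\Omega$ is at most $Cr$. The points $x\in\Omega$ with $\int_{\Omega\cap B_r(x)}|\nabla u|^2>\eta r$ can be covered by at most $C$ balls of radius $r$.
\end{enumerate}
\end{corollary}

The next theorem shows that the order $\eps$ and the factor $s$ are both sharp. It also disproves the natural stronger statement in which the distance and the energy error are both $O(\eps)$.

\begin{theorem}\label{sharp}
In each of the following statements $c$ is a positive constant and $\eps$ is small.
\begin{enumerate}
\item[(a)] There are smooth data, with $\Omega$ a ball, for which $\min\G_\eps\le\min\G_0-c\eps$.
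\item[(b)] Let $a$ be Lipschitz and not constant. Let $m\in C^\infty(\Omega,\Sp)$ be nonconstant, but constant outside a compact subset of $\Omega$. There is $s_0$ such that, for $s_0\le s\le1/\eps$ and all $v\in H^1(\Omega,\Sp)$,
\[\G_\eps(v)+s\|v-m\|\ge\G_0(m)+c\eps s.\]
\item[(c)] Let $a=a(y_1)$ be smooth and not constant. On a suitable cylinder $\Omega$ there is a bounded family $u_\eps$ in $H^1(\Omega,\Sp)$ such that, for every $K$ and all $\eps<\eps_0(K)$,
\[m\in H^1(\Omega,\Sp),\quad\|m-u_\eps\|\le K\eps\quad\Longrightarrow\quad\G_0(m)\ge\G_\eps(u_\eps)+c\eps^{4/5}.\]
\end{enumerate}
\end{theorem}

The paper is organized as follows. Section \ref{prelim} collects the tools. In Section \ref{exch} we compare the two exchange energies exactly for unconstrained maps, and express the cost of the constraint by a concentration functional. Section \ref{defects} bounds this functional by counting defects at every scale. Sections \ref{demag} and \ref{aniso} treat the other energy terms. The proof of Theorem \ref{main} is completed in Section \ref{completed}, and Theorem \ref{sharp} is proved in Section \ref{optimal}.

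\section{Mathematical Preliminaries}\label{prelim}

Repeated coordinate indices are summed. The indices $\sigma,\tau$ take the values $0$ and $\eps$, and $\E_\sigma(u;U)$ is the exchange energy of $u$ on $U$. We set $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Omega_t=\{x\in\Omega:\delta(x)>t\}$.

\subsection{Correctors}

Let $\chi_j\in H^1_\#(Q)$ have mean zero and make $q_j=a(e_j+\nabla\chi_j)$ divergence free. By the \textsc{De Giorgi-Moser} theorem, $\chi_j$ is bounded. If $q_{jk}$ are the components of $q_j$, then $A_{jk}=\av{q_{jk}}=\av{a^{-1}q_j\cdot q_k}$. There are \emph{flux correctors} $\psi_{jkl}=-\psi_{jlk}\in H^1_\#(Q)$ with $\partial_l\psi_{jkl}=q_{jk}-A_{jk}$; see \cite{Shen}.

We choose their means so that
\begin{equation}\label{sym}
d_{ijl}:=\av{a^{-1}q_{ik}\psi_{jkl}}\quad\text{is symmetric in }i,j .
\end{equation}
This is possible. Adding constants $c_{jkl}=-c_{jlk}$ to $\psi_{jkl}$ adds $c_{jil}-c_{ijl}$ to $d_{ijl}-d_{jil}$. This defines a linear map between two spaces of dimension nine. It is injective, because a tensor which is symmetric in its first two indices and antisymmetric in its last two vanishes.

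\subsection{Maps with values in the sphere}

The following projection is due to \textsc{Hardt}, \textsc{Kinderlehrer} and \textsc{Lin} \cite{HKL}.

\begin{proposition}\label{proj}
Let $U$ be bounded and open, and let $w\in H^1(U,\R^3)$. There is $v\in H^1(U,\Sp)$, equal to $w/|w|$ where $|w|\ge\frac12$, such that
\[\E_\sigma(v;U)\le\E_\sigma(w;U)+C\int_U(1-|w|^2)_+|\nabla w|^2 .\]
Moreover $|v-z|\le4|w-z|$ for every $z\in\Sp$.
\end{proposition}

\begin{proof}
Let $|y|<\frac14$. Set $\Pi_y(w)=w/|w|$ if $|w|\ge\frac12$. Otherwise let $\Pi_y(w)$ be the direction of the point where the ray from $y$ through $w$ meets $\partial B_{1/2}$. Then $|\nabla\Pi_y(w)|\le C/|w-y|$. Averaging in $y$, we find $y$ such that $v=\Pi_y\circ w$ is in $H^1$ and its energy on $\{|w|<\frac12\}$ is at most $C$ times that of $w$. On the complement, the energy density is multiplied by at most $|w|^{-2}\le1+4(1-|w|^2)_+$. The last assertion follows by considering the same two cases.
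\end{proof}

Let $D\subset\R^3$ be open and let $m:D\to\Sp$ be in $H^1$ on bounded parts of $D$. We call $m$ a \emph{minimizer in $D$} if, for every ball $B$, it minimizes $\E_0(\cdot\,;D\cap B)$ among the $\Sp$-valued $H^1$ maps which agree with it outside $B$. No condition is imposed on $\partial D$.

We use the \textsc{Liouville} theorem of \textsc{Almgren} and \textsc{Lieb} \cite[\S2]{AL}, which rests on the classification of tangent maps by \textsc{Brezis}, \textsc{Coron} and \textsc{Lieb} \cite{BCL}; see also \cite{MMS}. After a linear change of variables it reads as follows.

\begin{proposition}\label{liou}
A minimizer in $\R^3$ is either constant or of the form
\[x\mapsto O\,\frac{A^{-1/2}(x-p)}{|A^{-1/2}(x-p)|},\qquad O\in\mathrm O(3),\quad p\in\R^3 .\]
\end{proposition}

\subsection{Lipschitz domains}

There are $\Xi\in C_c^\infty(\R^3,\R^3)$ and $t_0>0$ such that the diffeomorphisms $\Phi_t=\mathrm{id}+t\Xi$ satisfy
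\begin{equation}\label{push}
|\nabla\Phi_t-I|\le Ct\le\tfrac12,\qquad B_{5t}(\Phi_t(x))\subset\Omega\qquad(x\in\Omega,\ 0<t\le t_0).
\end{equation}
To construct $\Xi$, cover $\partial\Omega$ by finitely many charts in which $\Omega$ is a Lipschitz epigraph, glue their directions by a partition of unity, and multiply by a large constant.

If $b\in L^4(Q)$ is periodic, then $b-\av b$ is the divergence of a continuous periodic field. Integration by parts and the trace inequality give
\begin{equation}\label{osc}
\Big|\int_\Omega(b_\eps-\av b)f\Big|\le C\eps\|b\|_{L^4(Q)}\|f\|_{W^{1,1}(\Omega)} .
\end{equation}

\section{The comparison of the exchange energies}\label{exch}

\subsection{Maps without constraint}

We use the \textsc{Steklov} averages of linear homogenization \cite{ZP}. An additional mollification gains enough energy to absorb all the error terms.

\begin{proposition}\label{lin}
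There is $K_0\ge 8$ such that, for every $t\ge K_0\eps$, there are linear operators $S_\sigma,T_\sigma$ satisfying
\begin{equation}\label{exact}
\E_0(S_\sigma w;U)\le\E_\sigma(w;U+B_t),\qquad\E_\sigma(T_\sigma w;U)\le\E_0(w;U+B_t)
\end{equation}
for all bounded open sets $U$ and all $w\in H^1(U+B_t)$. Each has a kernel $k(x,x')$ which vanishes for $|x-x'|\ge t$ and satisfies $|k|\le Ct^{-3}$ and $\int k(x,x')\,dx'=1$. The constants are the same for all translates of $a$.
\end{proposition}

\begin{proof}
We may take $w$ scalar. Let $\varrho$ be an even probability density which is the square of a function in $C_c^\infty(B_1)$. Set $h=t/4$ and $\varrho_h=h^{-3}\varrho(\cdot/h)$. If $f$ is a vector field and $p=\varrho_h*f$, then
\[\nabla p(x)=\int\nabla\varrho_h(x-x')\otimes(f(x')-p(x))\,dx' .\]
Since $\int|\nabla\varrho_h|^2/\varrho_h=Ch^{-2}$, the variance of $f$ with respect to $\varrho_h(x-\cdot)$ is at least $ch^2|\nabla p(x)|^2$. Hence
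\begin{equation}\label{gain}
Ap\cdot p+ch^2|\nabla p|^2\le\varrho_h*(Af\cdot f).
\end{equation}
For $\sigma=0$ we take $S_0w=T_0w=\varrho_h*w$.

Let $[w](x)$ denote the mean of $w$ over $x+\eps Q$. Define
\[S_\eps w=\varrho_h*[w],\qquad T_\eps w=[\varrho_h*w]+\eps\chi_j(\cdot/\eps)\,[\partial_j\varrho_h*w].\]
The kernels have the stated properties because $\chi_j$ is bounded. If $F(x',y)$ is periodic in $y$ and $b\in\{a,a^{-1}\}$, the \textsc{Jensen} inequality and \textsc{Fubini}'s theorem give
\begin{equation}\label{stek}
\int_Ub_\eps(x)\Big|\fint_{x+\eps Q}F(x',x/\eps)\,dx'\Big|^2dx\le\int_{U+\eps Q}\av{b|F(x',\cdot)|^2}\,dx' .
\end{equation}

\emph{The first inequality.} Put $f=1_U\nabla S_\eps w$ and $p=\varrho_h*f$. Define a vector field $Y$ by
\begin{align*}
Y_k(x)&=(A[p])_k+\eps\,\partial_l\big(\psi_{jkl}(x/\eps)[p_j]\big)\\
&=\fint_{x+\eps Q}\big(q_{jk}(x/\eps)p_j(x')+\eps\psi_{jkl}(x/\eps)\partial_lp_j(x')\big)\,dx' .
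\end{align*}
The field $Y-A[p]$ is divergence free and compactly supported in $U+B_t$. Therefore
\[\int Y\cdot\nabla w=\int A[p]\cdot\nabla w=\E_0(S_\eps w;U).\]
On the other hand, \eqref{stek} gives
\[\int a_\eps^{-1}|Y|^2\le\int_{\R^3}\big(Ap\cdot p+2\eps d_{ijl}\,p_i\partial_lp_j+C\eps^2|\nabla p|^2\big).\]
The middle term integrates to zero by \eqref{sym}. If $K_0$ is large, \eqref{gain} bounds the rest by $\E_0(S_\eps w;U)$. We conclude by the \textsc{Cauchy-Schwarz} inequality.

\emph{The second inequality.} Now put $p=\varrho_h*\nabla w$, $U'=U+B_\eps$ and $U''=U'+B_h$. We apply \eqref{stek} with $F=(e_j+\nabla\chi_j(y))p_j(x')+\eps\chi_j(y)\nabla p_j(x')$ and obtain
\[\E_\eps(T_\eps w;U)\le\int_{U'}\big(Ap\cdot p+2\eps\av{q_{il}\chi_j}p_i\partial_lp_j+C\eps^2|\nabla p|^2\big).\]
Since $p$ is a gradient, $2p_i\partial_lp_j=\partial_l(p_ip_j)+\partial_j(p_ip_l)-\partial_i(p_jp_l)$. So the middle term is $\eps\dv V(p)$, where $V$ is a quadratic map with constant coefficients. With $\zeta=(1-\operatorname{dist}(\cdot,U')/h)_+$, we have
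\begin{align*}
\eps\int_{U'}\dv V(p)&=-\eps\int_{U''\setminus U'}\big(\nabla\zeta\cdot V(p)+\zeta\dv V(p)\big)\\
&\le\int_{U''\setminus U'}\Big(\big(C\tfrac\eps h+\tfrac12\big)Ap\cdot p+C\eps^2|\nabla p|^2\Big).
\end{align*}
For large $K_0$ it follows that $\E_\eps(T_\eps w;U)\le\int_{U''}(Ap\cdot p+ch^2|\nabla p|^2)$. By \eqref{gain} this is at most $\E_0(w;U+B_t)$.
\end{proof}

\subsection{The cost of the saturation constraint}

For $u\in H^1(\Omega,\Sp)$ define the scaled energy and the \emph{concentration functional}
\[e(x,r)=\frac1r\int_{\Omega\cap B_r(x)}|\nabla u|^2,\qquad J(r)=\int_\Omega\min\{1,e(x,r)\}\,|\nabla u(x)|^2\,dx .\]

\begin{proposition}\label{transfer}
Let $\sigma,\tau\in\{0,\eps\}$, possibly equal, and let $K_0\eps\le t\le t_0$. For every $u\in H^1(\Omega,\Sp)$ there is $v\in H^1(\Omega,\Sp)$ with
\[\E_\tau(v)\le(1+Ct)\,\E_\sigma(u;\Omega_t)+CJ(10t),\qquad\|v-u\|\le Ct\|\nabla u\| .\]
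\end{proposition}

\begin{proof}
Write $\Phi=\Phi_t$ and set $w=T_\tau((S_\sigma u)\circ\Phi)$. By \eqref{push} and \eqref{exact},
\begin{equation}\label{wen}
\E_\tau(w)\le(1+Ct)\E_\sigma(u;\Omega_t),\qquad\int_{B_t(x)}|\nabla w|^2\le C\int_{B_{4t}(\Phi(x))}|\nabla u|^2\quad(x\in\Omega).
\end{equation}
Moreover $w(x)=\int k(x,x')u(x')\,dx'$, where $k(x,\cdot)$ has integral one, is bounded by $Ct^{-3}$, and is supported in $B_{3t}(\Phi(x))$. Since $|u|=1$,
\[1-|w(x)|^2=\frac12\iint k(x,x')k(x,x'')\,|u(x')-u(x'')|^2\,dx'dx''.\]
By the \textsc{Poincar\'e} inequality, $(1-|w(x)|^2)_+\le C\min\{1,e(\Phi(x),3t)\}$. Cover $\Omega$ with bounded overlap by balls of radius $t$ centered in $\Omega$. The second estimate in \eqref{wen} then gives
\begin{equation}\label{cost}
\int_\Omega(1-|w|^2)_+|\nabla w|^2\le CJ(10t).
\end{equation}
The kernel bounds also give $\|w-u\circ\Phi\|\le Ct\|\nabla u\|$. Since the segment from $x$ to $\Phi(x)$ lies in $\Omega$, we have $\|u\circ\Phi-u\|\le Ct\|\nabla u\|$ as well. Let $v$ be the projection of $w$ given by Proposition \ref{proj}.
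\end{proof}

\section{The defects of almost minimizers}\label{defects}

Our aim is to prove that $J(r)=O(r)$ for almost minimizers of $\E_\sigma$. This is the order of the contribution of a single Bloch point. We measure the failure of minimality in a ball by
\[\omega(x,r)=\frac1r\sup\Big\{\E_\sigma(u)-\E_\sigma(v)-r^{-2}\|u-v\|^2:\ v\in H^1(\Omega,\Sp),\ v=u\text{ outside }B_r(x)\Big\}.\]
This quantity is nonnegative and scale invariant. Moreover,
\begin{equation}\label{mono}
r\,\omega(x,r)\le r'\omega(x',r')\qquad\text{if }B_r(x)\subset B_{r'}(x').
\end{equation}

\subsection{Local energy estimates}

The first estimate follows \cite{HKL}. It uses no property of $\Omega$, so it also holds in rescaled domains and, with $\omega=0$, for minimizers in any open set.

\begin{proposition}\label{cacc}
For all $x,z\in\R^3$ and $r>0$,
\[e(x,r)\le Cr^{-3}\int_{\Omega\cap B_{2r}(x)}|u-z|^2+C\omega(x,2r).\]
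In particular, $e(x,r)\le C(1+\omega(x,2r))$.
\end{proposition}

\begin{proof}
Let $r\le\rho<\rho'\le2r$, and let $\zeta$ be a cutoff between $B_\rho(x)$ and $B_{\rho'}(x)$. We use the projection of $u+\zeta(z-u)$ as a competitor. Writing $f(\rho)=\int_{\Omega\cap B_\rho(x)}|\nabla u|^2$, we get
\[f(\rho)\le C\big(f(\rho')-f(\rho)\big)+\frac{C}{(\rho'-\rho)^2}\int_{\Omega\cap B_{2r}(x)}|u-z|^2+Cr\,\omega(x,2r).\]
Add $Cf(\rho)$ to both sides and apply the standard iteration lemma \cite[Ch.~V, Lemma 3.1]{Gia}.
\end{proof}

The next result is a small energy estimate in the spirit of \cite{SU,LY}.

\begin{proposition}\label{decay}
There are $\theta,\eta\in(0,\frac14)$ and $C_1$ such that, if $B_r(x)\subset\Omega$, $\eps\le\eta r$ and $e(x,r)\le\eta$, then
\[e(x,\theta r)\le\tfrac\theta2\,e(x,r)+C_1\omega(x,r).\]
\end{proposition}

\begin{proof}
Fix $\theta$, to be chosen below, and suppose that the claim fails for $\eta=1/k$ and $C_1=k$. Rescale the balls to $B_1$. We obtain maps $u_k$ and coefficients $a_k$, where either $a_k=A$ or $a_k=a(y_k+\cdot/\eps_k)$ with $\eps_k\to0$. They satisfy $0<\lambda_k^2:=e_k(0,1)\to0$ and $\omega_k(0,1)\le\lambda_k^2/(k\theta)$. Let $\bar u_k$ be the mean of $u_k$. Along a subsequence, $v_k=(u_k-\bar u_k)/\lambda_k$ converges to some $v$ weakly in $H^1(B_1)$ and strongly in $L^2(B_1)$.

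For $\phi\in C_c^\infty(B_1,\R^3)$ set $\phi_k=\phi+\eps_k\chi_j(y_k+\cdot/\eps_k)\partial_j\phi$, or $\phi_k=\phi$ if $a_k=A$. These maps are bounded in $H^1_0\cap L^\infty$. Let $|t|\le1$ and $w=u_k+t\lambda_k\phi_k$. The energy of the competitor $w/|w|$ in $B_1$ is at most $1+C\lambda_k$ times that of $w$. After division by $\lambda_k^2$, the definition of $\omega_k$ gives
\[0\le2t\int a_k\nabla v_k:\nabla\phi_k+Ct^2+o(1).\]
As $t$ is arbitrary, the integral tends to zero. In the oscillating case it equals
\[-\int q_{jl}(y_k+\cdot/\eps_k)\,v_k\cdot\partial_j\partial_l\phi+O(\eps_k),\]
because $\dv q_j=0$. So in both cases $\dv(A\nabla v)=0$. Since $\int_{B_1}|\nabla v|^2\le1$, it follows that $\int_{B_{2\theta}}|v-v(0)|^2\le C\theta^5$.

Proposition \ref{cacc} with $z=\bar u_k+\lambda_kv(0)$ now gives $e_k(0,\theta)\le(C\theta^2+o(1))\lambda_k^2$, with $C$ independent of $\theta$. This is a contradiction if $C\theta<\frac12$.
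\end{proof}

\subsection{Blow-up limits}

By an \emph{epigraph} we mean a set $\{x'+x_\nu\nu:x'\perp\nu,\ x_\nu>g(x')\}$, where $\nu$ is a unit vector and $g$ is globally Lipschitz. Maps on an epigraph are extended by reflection across the graph in the direction $\nu$.

\begin{proposition}\label{comp}
Let either $D_k=\R^3$ for all $k$, or let $D_k$ be epigraphs in a fixed direction, with $g_k(0)$ and $\operatorname{Lip}g_k$ bounded. Let $E_k$ be the exchange energy with coefficient $A$, or with coefficient $a(y_k+\cdot/\eps_k)$, where $\eps_k\to0$. Let $u_k\in H^1(D_k\cap B_{R_k},\Sp)$, where $R_k\to\infty$. Assume that, for each $\rho$,
\begin{equation}\label{asym}
\sup\big\{E_k(u_k;D_k\cap B_\rho)-E_k(v;D_k\cap B_\rho)\big\}\to0,
\end{equation}
the supremum being over $\Sp$-valued $H^1$ maps equal to $u_k$ outside $B_\rho$. Then, along a subsequence, the $g_k$ converge locally uniformly and $u_k\rightharpoonup m$ in $H^1_{\rm loc}(\R^3)$, where $m$ is a minimizer in the limit domain $D$.
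\end{proposition}

\begin{proof}
Proposition \ref{cacc} gives local energy bounds, hence the convergence. We may assume that $|\nabla u_k|^2dx$ converges weakly to a measure $\mu$. Let $S^k,T^k$ be the operators of Proposition \ref{lin} for $E_k$, at scales $t_k\to0$.

Let $v$ be a competitor for $m$, extended by reflection. Choose $\rho$ such that $\mu(\partial B_\rho)=0$ and $v=m$ on $D\setminus B_\rho$. On open sets compactly contained in $D\cap B_\rho$ we have $S^ku_k\rightharpoonup m$ in $H^1$. Thus \eqref{exact} gives
\[\E_0(m;D\cap B_\rho)\le\liminf E_k(u_k;D_k\cap B_\rho).\]

We have $T^kv\to v$ in $L^2_{\rm loc}$, and \eqref{exact} gives $\limsup E_k(T^kv;D_k\cap B_\rho)\le\E_0(v;D\cap B_\rho)$. Also, $\int(1-|T^kv|^2)_+|\nabla T^kv|^2\to0$ on bounded sets. Indeed, the proof of \eqref{cost}, with $S_\sigma$ and $\Phi$ omitted, bounds this integral by the concentration functional of $v$ on a larger ball at scale $10t_k$. The latter tends to zero by dominated convergence.

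Interpolate between $T^kv$ and $u_k$ by a cutoff in the shell $\Sigma=B_{\rho+h}\setminus B_\rho$, and project the result onto the sphere. Since $u_k-T^kv\to0$ in $L^2(D_k\cap\Sigma)$, \eqref{asym} yields
\[\limsup E_k(u_k;D_k\cap B_\rho)\le\E_0(v;D\cap B_\rho)+C\mu(\overline\Sigma)+C\int_\Sigma|\nabla v|^2 .\]
It remains to let $h\to0$.
\end{proof}

The following result is what keeps defects away from a Lipschitz boundary.

\begin{proposition}\label{epi}
Every minimizer $m$ in an epigraph $D$ is constant.
\end{proposition}

\begin{proof}
By Proposition \ref{cacc}, $\Theta=\liminf_{\rho\to\infty}\rho^{-1}\int_{D\cap B_\rho}|\nabla m|^2$ is finite. Let $\zeta$ be a smooth cutoff between $B_\rho$ and $B_{2\rho}$. For $0<t\ll\rho$, the diffeomorphism $\Psi=\mathrm{id}+t\zeta\nu$ maps $D$ into itself. Comparing $m$ with $m\circ\Psi$, we find
\[\int_{D\setminus\Psi(D)}|\nabla m|^2\le C\frac t\rho\int_{D\cap B_{2\rho}}|\nabla m|^2 .\]
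The set on the left contains $B_{\rho/2}\cap\{0<x_\nu-g(x')<t\}$. Letting $\rho\to\infty$ gives
\begin{equation}\label{strip}
\int_{\{0<x_\nu-g(x')<t\}}|\nabla m|^2\le C\Theta t\qquad\text{for all }t>0 .
\end{equation}
Consider the averages $\frac1t\int_0^tm(x'+(g(x')+h)\nu)\,dh$. By \eqref{strip}, their gradients are bounded in $L^2(\R^2)$. As $t\to0$ they converge in $L^2_{\rm loc}$ to the trace $\gamma(x')$ of $m$. Hence $\nabla\gamma\in L^2(\R^2)$.

Apply Proposition \ref{comp} to $m(\rho_k\,\cdot)$, where $\rho_k\to\infty$. The limit $m_\infty$ is a minimizer in an epigraph $D_\infty$. After flattening the graphs, the maps converge weakly in $H^1$ on bounded parts of a half-space. So their traces $\gamma(\rho_k\,\cdot)$ converge in $L^2_{\rm loc}$ to the trace of $m_\infty$. For every $c>0$,
\[\int_{|x'|>c}|\nabla(\gamma(\rho_k\,\cdot))|^2=\int_{|x'|>c\rho_k}|\nabla\gamma|^2\to0 .\]
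Thus $m_\infty$ has a constant trace $z\in\Sp$.

Extend $m_\infty$ by the value $z$ outside $D_\infty$. The extension is a minimizer in $\R^3$: it has no energy outside $D_\infty$, and every competitor restricts to a competitor in $D_\infty$. It is constant on an open set, so it is constant by Proposition \ref{liou}. Proposition \ref{cacc} then gives $\rho_k^{-1}\int_{D\cap B_{\rho_k}}|\nabla m|^2\to0$. Therefore $\Theta=0$, and \eqref{strip} shows that $m$ is constant.
\end{proof}

\begin{proposition}\label{dich}
There is $\kappa\ge2$ such that, for every $\gamma\in(0,\eta]$ and all sufficiently large $R$, the following holds. Let $u\in H^1(\Omega,\Sp)$, $x\in\Omega$, $R\eps\le r\le1/R$ and $\omega(x,Rr)\le R^{-2}$.
\begin{enumerate}
\item[(i)] If $\delta(x)<r$, then $e(x,\theta r)\le\gamma$.
\item[(ii)] If $e(x,\theta r)>\eta$, $e(x',\theta r)>\eta$ and $|x-x'|<\kappa r$, then $|x-x'|<\kappa\theta r$.
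\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that one of the assertions fails along a sequence $R_k\to\infty$. Rescale so that $x=0$ and $r=1$. The supremum in \eqref{asym} is at most $C\rho^3R_k^{-2}+R_k^{-1}$, so Proposition \ref{comp} applies along a subsequence.

If the rescaled distances to the boundary stay bounded, the limit domain is an epigraph. The limit map is then constant, by Proposition \ref{epi}. By Proposition \ref{cacc}, $e_k(y,\theta)\to0$ locally uniformly in $y$. So neither assertion can fail.

Otherwise we may assume that the distances tend to infinity. Then (ii) is the assertion that fails, and the limit domain is $\R^3$. By Proposition \ref{liou}, the limit map satisfies $|\nabla m(y)|\le C/|y-p|$ for some $p$. If $y_k\to y$ and $|y-p|\ge4\theta$, Proposition \ref{cacc} with $z=m(y)$ gives
\[\limsup e_k(y_k,\theta)\le C\theta^2|y-p|^{-2}.\]
Choose $\kappa=3\max\{4,(C/\eta)^{1/2}\}$. Then the limits of both points in (ii) lie within $\kappa\theta/3$ of $p$, a contradiction.
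\end{proof}

\subsection{The summation over scales}

We now assume that $u$ is an almost minimizer in the sense of \textsc{Ekeland} \cite{Ek}:
\begin{equation}\label{slope}
\E_\sigma(u)\le\E_\sigma(v)+s\|u-v\|\qquad\text{for all }v\in H^1(\Omega,\Sp).
\end{equation}
Let $\beta(r)=\int_{\Omega\setminus\Omega_r}|\nabla u|^2$. Let $N(r)$ be the largest cardinality of a $\kappa r$-separated subset of
\[\mathcal B_r=\{x\in\Omega:e(x,r)>\eta\}.\]

\begin{proposition}\label{key}
Assume \eqref{slope} and set $X=\|\nabla u\|^2+s\|\nabla u\|$. There are constants $R$ and $C$, independent of $\eps$, $s$ and $u$, such that
\begin{equation}\label{three}
\frac{J(r)}r+\frac{\beta(r)}r+N(r)\le CX\qquad\text{for all }r\ge R\eps .
\end{equation}
Moreover, for $\tau\in\{0,\eps\}$ there is $v\in H^1(\Omega,\Sp)$ with
\begin{equation}\label{final}
\E_\tau(v)\le\E_\sigma(u)+C\eps X,\qquad\|v-u\|\le C\eps\|\nabla u\| .
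\end{equation}
\end{proposition}

\begin{proof}
We may assume that $u$ is not constant. Write $Z(r)=J(r)/r$.

\emph{Step 1: consequences of \eqref{slope}.} Use in \eqref{slope} the map given by Proposition \ref{transfer} with $\tau=\sigma$. This gives
\begin{equation}\label{layer}
\beta(t)\le C_2t\,\big(X+Z(10t)\big)\qquad(K_0\eps\le t\le t_0).
\end{equation}
Next, competitors in disjoint balls $B_r(x_i)$ can be pasted together. Hence
\[r\sum_i\omega(x_i,r)\le\sup_{d\ge0}\,(sd-d^2/r^2)=r^2s^2/4 .\]
A $cr$-separated set splits into boundedly many $2r$-separated sets, so
\begin{equation}\label{count}
\sum_i\omega(x_i,r)\le C(c)\,rs^2\qquad\text{if the points $x_i$ are $cr$-separated}.
\end{equation}

Fix $\gamma=\min\{\eta,\theta/(4C_2)\}$. Then fix $R\ge\max\{K_0,1/t_0,1/\eta,2C_1/\eta\}$ so large that Proposition \ref{dich} applies. From now on $C$ may depend on $R$. Set $\ell=\min\{1/R,\|\nabla u\|/s\}$, so that
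\[\ell^{-1}\|\nabla u\|^2+\ell s^2\le CX .\]
Directly from the definitions,
\begin{equation}\label{large}
Z(r)+N(r)\le Cr^{-1}\|\nabla u\|^2\le CX\qquad(r\ge\theta\ell).
\end{equation}
In the next two steps we take $R\eps\le r\le\ell$, and call $x\in\Omega$ \emph{exceptional} if $\omega(x,Rr)>R^{-2}$.

\emph{Step 2: the number of defects.} Take a $\kappa\theta r$-separated subset of $\mathcal B_{\theta r}$. By \eqref{count}, at most $Crs^2$ of its points are exceptional. Let $x$ be one of the others. Proposition \ref{dich}(i) gives $\delta(x)\ge r$, and \eqref{mono} gives $\omega(x,r)\le1/R$. If $e(x,r)\le\eta$, Proposition \ref{decay} would give $e(x,\theta r)\le\eta$. So $x\in\mathcal B_r$.

By Proposition \ref{dich}(ii), the nonexceptional points of our set are $\kappa r$-separated. Thus
\[N(\theta r)\le N(r)+Crs^2 .\]
Summing the geometric series and using \eqref{large}, we get $N\le CX$ at all scales at least $\theta R\eps$.

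\emph{Step 3: the concentration functional.} We estimate the contributions to $J(\theta r)$ of four classes of points, which together cover $\Omega$.

(1) \emph{Exceptional points.} Let $\{x_i\}$ be a maximal $r$-separated set of such points. The balls $B_r(x_i)$ cover them. Proposition \ref{cacc} and \eqref{mono} give $e(x_i,r)\le C\omega(x_i,Rr)$. By \eqref{count}, the contribution is at most $Cr^2s^2$.

(2) \emph{Nonexceptional points of $\mathcal B_r$.} A maximal $r$-separated set of such points has at most $CN(r)$ elements. At each of them $e(x,r)\le C$, by Proposition \ref{cacc}. The contribution is at most $CrN(r)$.

(3) \emph{Nonexceptional points with $\delta(x)<r$.} By Proposition \ref{dich}(i), they contribute at most $\gamma\beta(r)$.

(4) \emph{Points with $\delta(x)\ge r$ and $e(x,r)\le\eta$.} Let $\{x_i\}$ be a maximal $r$-separated set of such points. For a point $x$ of this class in $B_r(x_i)$, Proposition \ref{decay} and \eqref{mono} give
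\[e(x,\theta r)\le\tfrac\theta2\min\{1,e(x,r)\}+2C_1\omega(x_i,2r).\]
Since $\int_{B_r(x_i)}|\nabla u|^2\le r$, \eqref{count} bounds the contribution by $\frac\theta2J(r)+Cr^2s^2$.

Add the four bounds and divide by $\theta r$. Using \eqref{layer}, the choice of $\gamma$ and Step 2, we find
\[Z(\theta r)\le\tfrac12Z(r)+\tfrac14Z(10r)+CX .\]
The supremum $Z^*$ of $Z$ over $[\theta R\eps,\infty)$ is finite. The last inequality and \eqref{large} give $Z^*\le\frac34Z^*+CX$, so $Z^*\le CX$. The bound on $\beta(r)$ follows from \eqref{layer} if $r\le t_0$, and is trivial otherwise. This proves \eqref{three}.

\emph{Step 4.} If $R\eps\le t_0$, then \eqref{final} follows from \eqref{three} and Proposition \ref{transfer} with $t=R\eps$. Otherwise $\eps$ is bounded below, and we take $v=u$.
\end{proof}

\section{The rate for the demagnetizing field}\label{demag}

\begin{proposition}\label{stray}
For every $m\in H^1(\Omega,\Sp)$ we have $|\W_\eps(m)-\W_0(m)|\le C\eps(1+\|\nabla m\|^2)$.
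\end{proposition}

\begin{proof}
Put $f=m1_\Omega$ and $b=M_s-\av{M_s}=\Delta\Lambda$. Then $\Lambda\in W^{2,p}_{\rm loc}$ for all finite $p$, so $\Lambda$ and $\nabla\Lambda$ are bounded. Let $\zeta=\min\{1,(\delta/\eps-1)_+\}$ in $\Omega$, and extend $n=\zeta m$ by zero. We expand
\[\W_\eps(m)=\av{M_s}^2\int_{\R^3}|Pf|^2+2\av{M_s}\int_\Omega b_\eps m\cdot Pf+\int_{\R^3}|P(b_\eps f)|^2 .\]

\emph{The mixed term.} In $\Omega$ we have $Pf=H_1+H_2$. Here $H_1=\nabla\Delta^{-1}(1_\Omega\dv m)$, and $H_2$ is the gradient of a single layer potential whose density, the normal trace of $m$ up to sign, is bounded by one. Since $\|H_1\|_{H^1(\Omega)}\le C\|\nabla m\|$, the contribution of $H_1$ is controlled by \eqref{osc}.

On a Lipschitz boundary, the nontangential maximal function of the gradient of a single layer potential is bounded in $L^2(\partial\Omega)$ by the $L^2$ norm of the density \cite{CMM,Ver}. Together with interior estimates for the harmonic field $H_2$, this gives
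\[\int_{\Omega\setminus\Omega_t}|H_2|^2\le Ct\quad(t>0),\qquad\int_{\Omega_\eps}|\nabla H_2|^2\le C/\eps .\]
Replacing $m$ by $n$ in $\int b_\eps m\cdot H_2$ therefore costs $O(\eps)$. We integrate by parts twice and use $\Delta H_2=0$:
\[\int b_\eps n\cdot H_2=-\eps\int(\partial_j\Lambda)_\eps\,\partial_jn\cdot H_2+\eps^2\int\Lambda_\eps\,\partial_jn\cdot\partial_jH_2 .\]
Since $|\nabla n|\le|\nabla m|+C\eps^{-1}1_{\Omega\setminus\Omega_{2\eps}}$ and $n$ vanishes outside $\Omega_\eps$, both terms are at most $C\eps(1+\|\nabla m\|)$ in absolute value.

\emph{The oscillating term.} Set
\[U=\eps(\nabla\Lambda)_\eps\cdot n,\qquad V_k=\eps\,\partial_l\big((\partial_l\Lambda)_\eps n_k-(\partial_k\Lambda)_\eps n_l\big),\qquad\vartheta=1_{\Omega\setminus\Omega_{2\eps}}+\eps|\nabla m|1_\Omega .\]
Then $\dv V=0$ and
\[b_\eps f=\nabla U+V+\mathsf r,\qquad|\mathsf r|+|\nabla U-(\nabla^2\Lambda)_\eps n|\le C\vartheta .\]
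Thus $P(b_\eps f)=\nabla U+P\mathsf r$, and
\[\int|P(b_\eps f)|^2=\int\big(|\nabla U|^2+2\nabla U\cdot\mathsf r+|P\mathsf r|^2\big).\]
The layer $\Omega\setminus\Omega_{2\eps}$ meets at most $C\eps^{-2}$ cells, so the integral of $|(\nabla^2\Lambda)_\eps|^2$ over it is $O(\eps)$. Consequently
\[\int_\Omega\big(|(\nabla^2\Lambda)_\eps|\,\vartheta+\vartheta^2\big)\le C\eps(1+\|\nabla m\|^2).\]
Up to an error of this size, $\int|P(b_\eps f)|^2$ therefore equals $\int_\Omega|(\nabla^2\Lambda)_\eps m|^2$. We conclude by applying \eqref{osc} to the entries of $(\nabla^2\Lambda)^2$ and of $m\otimes m$.
\end{proof}

\section{The rate for the anisotropy and interaction energies}\label{aniso}

\begin{proposition}\label{lower}
The functionals $\Lo_\sigma$ are uniformly bounded on $L^2(\Omega,\Sp)$, and they are Lipschitz there with a common constant $C_L$. For $m\in H^1(\Omega,\Sp)$,
\[|\Lo_\eps(m)-\Lo_0(m)|\le C\eps(1+\|\nabla m\|^2).\]
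\end{proposition}

\begin{proof}
The first assertion follows from $[H_2]$, $[H_3]$ and the boundedness of $P$. The magnetostatic term was treated in Proposition \ref{stray}. For the interaction energy, apply \eqref{osc} with $b=M_s$ and $f=h_a\cdot m$.

For the anisotropy energy, let $Q'\subset\Omega$ be a cell of the $\eps$-lattice. For every $x'\in Q'$,
\[\int_{Q'}\big(\varphi_{\rm an}(x/\eps,m(x'))-\av{\varphi_{\rm an}(\cdot,m(x'))}\big)\,dx=0 .\]
We average in $x'$ and use $[H_2]$ and the \textsc{Poincar\'e} inequality. The error on $Q'$ is then at most $C\eps\int_{Q'}|\nabla m|$. The part of $\Omega$ not covered by such cells has measure $O(\eps)$.
\end{proof}

\section{Proof of Theorem \ref{main} completed}\label{completed}

Let $(\sigma,\tau)$ be $(0,\eps)$ or $(\eps,0)$, and put $s'=s+C_L$. By the direct method, $\E_\sigma+s'\|\cdot-m\|$ has a minimizer $u$ in $H^1(\Omega,\Sp)$. Comparison with $m$ gives $\|\nabla u\|\le C\|\nabla m\|$. By the triangle inequality, $u$ satisfies \eqref{slope} with $s'$ in place of $s$. The map $v$ of \eqref{final} therefore satisfies
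\begin{align*}
\E_\tau(v)+s'\|v-m\|&\le\E_\sigma(u)+s'\|u-m\|+C\eps\|\nabla u\|(\|\nabla u\|+s')\\
&\le\E_\sigma(m)+C\eps\|\nabla m\|(\|\nabla m\|+s').
\end{align*}
By Proposition \ref{lower},
\[\Lo_\tau(v)\le\Lo_\sigma(m)+C_L\|v-m\|+C\eps(1+\|\nabla m\|^2).\]
Adding these inequalities proves the two estimates of the theorem.

If $\mathcal F$ is $s$-Lipschitz, comparison with a constant map shows that a minimizer $m$ of $\G_\sigma+\mathcal F$ has $\|\nabla m\|^2\le C(1+s)$. Applying the two estimates to such minimizers gives Corollary \ref{cor}(i). The case $\mathcal F=0$ is \eqref{rate}.

Finally, a minimizer of $\G_\sigma$ has bounded energy and satisfies \eqref{slope} with $s=C_L$. Part (ii) of the corollary follows from \eqref{final}, Proposition \ref{lower} and \eqref{rate}. Part (iii) follows from \eqref{three}.\qed

\section{The optimality of the estimates}\label{optimal}

We prove the three parts of Theorem \ref{sharp} in order.

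\subsection{A magnetostatic boundary layer}

Take $\Omega=B_1$, $a=1$, $\varphi_{\rm an}=0$, $h_a=e_1$ and $M_s=1+b$, where $b=\frac12\cos2\pi y_1$. Let $f=e_11_\Omega$. We have $Pf=e_1/3$ in $\Omega$, $\nabla^2\Lambda=b\,e_1\otimes e_1$ and $\av{b^2}=\frac18$. By convexity of the quadratic terms,
\[\G_0(m)-\G_0(e_1)\ge\mu_0\big(1-\tfrac13-\tfrac18\big)\int_\Omega(1-m\cdot e_1)\ge0 .\]
So $e_1$ minimizes $\G_0$. Since $\int_{B_1}\cos(kx_1)\,dx=O(k^{-2})$,
\[\G_\eps(e_1)-\G_0(e_1)=-\frac{\mu_0}2\int_{\R^3}|(I-P)(b_\eps f)|^2+O(\eps^2).\]
Let $\Psi=b_\eps\,(e_1\times x)\,(1-||x|-1|/\eps)_+$. Then $\int|\curl\Psi|^2\le C/\eps$. Since $\curl(b_\eps e_1)=0$,
\[\int_{\R^3}(I-P)(b_\eps f)\cdot\curl\Psi=\int_\Omega b_\eps e_1\cdot\curl\Psi=\int_{\partial B_1}b_\eps^2|e_1\times x|^2\ge c .\]
Hence $\int|(I-P)(b_\eps f)|^2\ge c\eps$, which proves (a).

\subsection{The dependence on $s$}

Let $d=\|v-m\|$. By Proposition \ref{lower}, $\Lo_\eps(v)\ge\Lo_0(m)-C(d+\eps)$. We bound the exchange energy from below in two ways.

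We have $A\le\av aI$, and $A\ne\av aI$ because $a$ is not constant. No directional derivative of $m$ vanishes identically. So $\E_\eps(m)\ge\E_0(m)+c_0$ for small $\eps$, with $c_0>0$. By convexity and the bound $\|\dv(a_\eps\nabla m)\|\le C/\eps$,
\[\E_\eps(v)\ge\E_0(m)+c_0-Cd/\eps .\]
Since $\eps s\le1$, this proves (b) when $d\le c_1\eps$, for a small constant $c_1$.

Next, choose an open set $U\Subset\Omega$ containing the support of $\nabla m$. By Proposition \ref{lin} with $t=K_0\eps$, and by convexity,
\[\E_\eps(v)\ge\E_0(S_\eps v;U)\ge\E_0(m)-C\|S_\eps v-m\|_{L^2(U)}\ge\E_0(m)-C(d+\eps).\]
If $d\ge c_1\eps$ and $s_0$ is large, then $sd-C(d+\eps)\ge c\eps s$. This completes the proof of (b).

\subsection{A thin skyrmion tube}

Let $H=\av{1/a}^{-1}$ and $\bar a=\av a$, so that $A=\operatorname{diag}(H,\bar a,\bar a)$. Put $z=(x_1/\sqrt H,x_2/\sqrt{\bar a})$ and $\Omega=\{|z|<1,\ 0<x_3<1\}$. Let $n:\R^2\to\Sp$ be the inverse stereographic projection with $n(\infty)=e_3$. It is harmonic, has degree $\pm1$, and satisfies $\int|\nabla n|^2=8\pi$. Set
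\[\rho=\eps^{3/5},\qquad h=\eps/\rho=\eps^{2/5},\qquad n_\rho(z)=n(z/\rho),\qquad E_*=8\pi\sqrt{H\bar a}.\]

\emph{Construction of $u_\eps$.} Let $\xi=x_1+\eps\chi_1(x_1/\eps)$, so that $d\xi/dx_1=H/a_\eps$. For a map $U$ on $\R^2$, set $u_\eps(x)=U(\xi/(\rho\sqrt H),x_2/(\rho\sqrt{\bar a}))$. A change of variables gives
\[\E_\eps(u_\eps)\le\sqrt{H\bar a}\int_{\R^2}\big(|\nabla U|^2+b(y_1/h)|\partial_2U|^2\big)\,dy .\]
Here $1+b$ is $a^2/(H\bar a)$, expressed in the new variable. The function $b$ is smooth and periodic, has mean zero, and is not identically zero.

The tangential part of $\partial_2^2n$ does not vanish identically. So there is a smooth, compactly supported field $V$ with $V\cdot n=0$ and $\int\partial_2n\cdot\partial_2V<0$. Let
\[W=\alpha h^2b(y_1/h)V,\qquad U=\frac{n+W}{|n+W|}.\]
Then $\nabla U=\nabla(n+W)+O(h^3)$, with an error supported in a fixed compact set. Since $n$ is harmonic, $\int\nabla n:\nabla W=0$. Repeated integration by parts gives $\int b(y_1/h)|\partial_2n|^2=O(h^3)$. The integral in the bound for $\E_\eps(u_\eps)$ is therefore
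\[8\pi+h^2\Big(\alpha^2\av{b'^2}\int|V|^2+2\alpha\av{b^2}\int\partial_2n\cdot\partial_2V\Big)+o(h^2).\]
Fix a small $\alpha>0$. Since $|\xi-x_1|\le C\eps\le\rho$ and $h^2\rho\le\eps$, we obtain
\begin{equation}\label{tube}
\E_\eps(u_\eps)\le E_*-c\eps^{4/5},\qquad\|u_\eps-n_\rho\|\le C\eps .
\end{equation}

\emph{A lower bound on slices.} Let $B'_r$ be the disc of radius $r$. We claim that there is $c_0>0$ such that, for small $\rho$ and $w\in H^1(B'_1,\Sp)$,
\begin{equation}\label{slice}
\|w-n_\rho\|_{L^2(B'_1)}\le c_0\rho\quad\Longrightarrow\quad\int_{B'_1}|\nabla w|^2\ge8\pi-C\rho^2 .
\end{equation}
We may assume that $D(r)=8\pi-\int_{B'_r}|\nabla w|^2$ is positive at $r=1$. As $c_0,\rho\to0$, the maps $w(\rho\,\cdot)$ converge to $n$ in $L^2_{\rm loc}$, with energies at most that of $n$. So $\|\nabla w-\nabla n_\rho\|_{L^2(B'_1)}$ is as small as we wish.

Consequently there is a set of radii in $(\frac12,1)$, of measure at least $\frac14$, on which $\int_{\partial B'_r}|w-e_3|^2\le C\rho^2$ and $\int_{\partial B'_r}|\nabla w|^2$ is small. For these radii, $w(\partial B'_r)$ lies in a small cap around $e_3$. By the degree formula \cite{BC}, $\int_{B'_r}w\cdot(\partial_1w\times\partial_2w)$ differs from a multiple of $4\pi$ by at most $C\int_{\partial B'_r}|w-e_3||\nabla w|$. That multiple is $\pm4\pi$, because $\nabla w$ is close to $\nabla n_\rho$.

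Since $|\nabla w|^2\ge2|w\cdot(\partial_1w\times\partial_2w)|$, it follows that $D(r)\le C\rho\,|D'(r)|^{1/2}$ for these radii. Integrating the increasing function $1/D$ gives $1/D(1)\ge c\rho^{-2}$. This proves \eqref{slice}.

\emph{Conclusion.} Let $\|m-u_\eps\|\le K\eps$; constants $C$ may now depend on $K$. We show that $\E_0(m)\ge E_*-C\rho^2$, and may assume that $\E_0(m)\le E_*$. Let $d(x_3)=\|m(\cdot,x_3)-n_\rho\|_{L^2(B'_1)}$. By \eqref{tube}, $\int_0^1d^2\le C\eps^2$. So the set where $d>c_0\rho$ has measure at most $C\eps^{4/5}$. Applying \eqref{slice} on the other slices, we get $\|\partial_3m\|^2\le C\eps^{4/5}$. Hence
\[\sup d^2\le C\eps^2+C\eps\|\partial_3m\|\le C\eps^{7/5}=o(\rho^2).\]
Thus \eqref{slice} applies on almost every slice, and $\E_0(m)\ge E_*-C\eps^{6/5}$. By Proposition \ref{lower}, $|\Lo_0(m)-\Lo_\eps(u_\eps)|\le C\eps$. Together with \eqref{tube}, this proves (c).\qed

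\section{Conclusions}

The homogenized model predicts the ground state energy of a periodic composite with an error of the order of the period. This holds for discontinuous material parameters and for samples with edges and corners, whether or not Bloch points are present, and the order cannot be improved.

Corollary \ref{cor}(ii) gives a rate for the minimizers themselves whenever $\G_0$ grows like a power of the $L^2$ distance to its set of minimizers. We make no such claim without a growth condition. If one asks for a single power of $\eps$ bounding both the distance and the energy error for all maps of bounded energy, then Theorem \ref{main} gives the exponent $\frac12$ and Theorem \ref{sharp}(c) excludes the exponent $1$. We have not determined the best exponent in that formulation. Chiral and random composites are not treated here.

\begin{thebibliography}{99}\small
\bibitem{AL} F. Almgren, E. Lieb, Singularities of energy minimizing maps from the ball to the sphere: examples, counterexamples, and bounds, \emph{Ann. of Math.} 128 (1988).
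\bibitem{ABMN} F. Alouges, A. de Bouard, B. Merlet, L. Nicolas, Stochastic homogenization of the Landau-Lifshitz-Gilbert equation, \emph{Stoch. PDE Anal. Comput.} 9 (2021).
\bibitem{AD} F. Alouges, G. Di Fratta, Homogenization of composite ferromagnetic materials, \emph{Proc. R. Soc. A} 471 (2015); arXiv:1411.1231.
\bibitem{AvL} M. Avellaneda, F.-H. Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987).
\bibitem{BM} J.-F. Babadjian, V. Millot, Homogenization of variational problems in manifold valued Sobolev spaces, \emph{ESAIM COCV} 16 (2010).
\bibitem{BS} M. Birman, T. Suslina, Second order periodic differential operators. Threshold properties and homogenization, \emph{St. Petersburg Math. J.} 15 (2004).
\bibitem{BC} H. Brezis, J.-M. Coron, Large solutions for harmonic maps in two dimensions, \emph{Comm. Math. Phys.} 92 (1983).
\bibitem{BCL} H. Brezis, J.-M. Coron, E. Lieb, Harmonic maps with defects, \emph{Comm. Math. Phys.} 107 (1986).
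\bibitem{CLS} J. Chen, J.-G. Liu, Z. Sun, Homogenization of the Landau-Lifshitz-Gilbert equation with natural boundary condition, arXiv:2206.10948.
\bibitem{CMM} R. Coifman, A. McIntosh, Y. Meyer, L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes, \emph{Ann. of Math.} 116 (1982).
\bibitem{DDI} E. Davoli, L. D'Elia, J. Ingmanns, Stochastic homogenization of micromagnetic energies and emergence of magnetic skyrmions, arXiv:2306.05151.
\bibitem{DD} E. Davoli, G. Di Fratta, Homogenization of chiral magnetic materials: a mathematical evidence of Dzyaloshinskii's predictions on helical structures, \emph{J. Nonlinear Sci.} 30 (2020).
\bibitem{Ek} I. Ekeland, On the variational principle, \emph{J. Math. Anal. Appl.} 47 (1974).
\bibitem{Gia} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton, 1983.
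\bibitem{GHS} R. Giorgio, L. Happ, H. Sch\"onberger, Homogenization of nonlocal exchange energies in micromagnetics, arXiv:2507.13262.
\bibitem{HKL} R. Hardt, D. Kinderlehrer, F.-H. Lin, Stable defects of minimizers of constrained variational principles, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 5 (1988).
\bibitem{LR} L. Leitenmaier, O. Runborg, Homogenization of the Landau-Lifshitz equation, arXiv:2012.12567.
\bibitem{LY} F.-H. Lin, X. Yan, A type of homogenization problem, \emph{Discrete Contin. Dyn. Syst.} 9 (2003).
\bibitem{MMS} K. Mazowiecka, M. Mi\'skiewicz, A. Schikorra, On the size of the singular set of minimizing harmonic maps, arXiv:1811.00515.
\bibitem{SU} R. Schoen, K. Uhlenbeck, A regularity theory for harmonic maps, \emph{J. Differential Geom.} 17 (1982).
\bibitem{Shen} Z. Shen, \emph{Periodic Homogenization of Elliptic Systems}, Birkh\"auser, 2018.
\bibitem{Ver} G. Verchota, Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains, \emph{J. Funct. Anal.} 59 (1984).
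\bibitem{ZP} V. Zhikov, S. Pastukhova, Operator estimates in homogenization theory, \emph{Russian Math. Surveys} 71 (2016).
\end{thebibliography}

\end{document}
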